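\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}

\begin{document}

\title{Classification of pure quantum integrability\\ at third order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical and quantum integrability first differ for invariants of
order three. We classify the Schr\"odinger operators that commute with a
third order operator with constant leading coefficients, without assuming
any ansatz, symmetry or singularity for the potential. In two dimensions
we find all irreducible potentials. They are Hietarinta's three
Weierstrass families, the Toda and Holt potentials, and one family
depending on a null coordinate. This settles the functional equation and
the non-generic cases left open by Hietarinta. In every higher dimension
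we find all strongly irreducible potentials. The invariant forces them to
describe particles on a line, which form either a Toda chain or a
Calogero--Moser system with at most three different masses. Unequal
masses occur only with amplitudes proportional to $\hbar^2$.
\end{abstract}

\section{Introduction}
A classical system is integrable if it has sufficiently many invariants
in involution, and in quantum mechanics the invariants are replaced by
commuting differential operators. For a particle in a potential in flat
space, invariants of order one or two obey the same equations in both
theories. At order three this is no longer so. For example,
$\frac13p^3+Vp$ is not an invariant of $\frac12p^2+V(x)$ unless $V$ is
constant, but the corresponding operators commute when
$V=\hbar^2\wp(x)$. Hietarinta \cite{H} called such potentials
{\it purely quantum integrable}.

The subject of this paper is the operator
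\begin{equation}
{\cal H}=-\tfrac12\hbar^2(\p_{x_1}^2+\dots+\p_{x_N}^2)+V(x),\qquad N\ge2,
\label{ham}
\end{equation}
and we ask when it commutes with a third order operator with constant
leading coefficients. For $N=2$ and a generic leading part, Hietarinta
reduced the question to a functional equation for three unknown
functions. He obtained three families of solutions by taking all three
proportional to $\wp$. The general solution, the non-generic leading
parts, and a geometric description valid in higher dimensions were left
open.

Since then the examples have been extended considerably. The family of
Veselov, Feigin and Chalykh \cite{VFC} was generalized to two species of
particles by Sergeev and Veselov \cite{SV}. Hietarinta's own family was
proved to be algebraically integrable in \cite{CEO}, and its rational
form is part of the three-species system of Gaiotto and Rap\v c\'ak
\cite{GR}, see also \cite{BC}.

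The classification results known to us prescribe part of the answer.
Oshima and Sekiguchi \cite{OS} assume Weyl group invariance. Braden
\cite{B} derives the classical Calogero--Moser system from one cubic
invariant, assuming permutation symmetry. Oshima \cite[\S2]{O} allows
different pair potentials, but takes equal masses and a fixed leading
part. The three-body equation for equal masses was solved by Buchstaber
and Perelomov \cite{BP} and by Braden and Byatt-Smith \cite{BB}.
Taniguchi \cite{T} assumes no symmetry, but starts from inverse square
singularities on real lines. The real planar potentials that separate in
Cartesian coordinates were treated by Gravel \cite{G}.

Here the leading part is an arbitrary cubic form, and $V$ is an arbitrary
analytic function subject only to an irreducibility condition. Section 2
contains the determining equations and the results. In Section 3 we solve
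a three term functional equation, and in Section 4 we apply it to
particles with arbitrary masses. Section 5 completes the case $N=2$. In
Section 6 we show that in any dimension the leading part defines an
orthocentric simplex, whose vertices are the particles.

\section{The third order invariant}
All functions are holomorphic near some point of $\CC^N$, and $(\,,)$ is
the complex bilinear scalar product. The function $\wp$ has arbitrary
invariants $g_2,g_3$, so its trigonometric and rational limits are
included. We put $\kappa=\hbar^2/12$.

We represent operators by their Weyl symbols. The parts of a symbol that
are odd and even in $p$ commute with $\cal H$ separately. We may
therefore take the invariant as $I=C(p)+A(x,p)$, where $C\ne0$ is a cubic
form and $A$ is linear in $p$. The Moyal bracket vanishes if and only if
\begin{align}
(p,\p_x)A&=\sum_iV_{x_i}\,\p C/\p p_i,\label{lin}\\
A(x,\nabla V)&=3\kappa\,C(\p_x)V.\label{non}
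\end{align}
We allow $\hbar=0$, which is the classical problem.

Write $C_\xi=\sum\xi_i\,\p C/\p p_i$. If $e$ is the symmetric bilinear
form on the left of (\ref{lin}), then
$\p_u^2e(v,v)-2\p_u\p_ve(u,v)+\p_v^2e(u,u)=0$ for all vectors $u,v$.
Hence
\begin{equation}
R_{uv}(\p_x)V=0,\qquad R_{uv}(\xi)=C_\xi\bigl((u,\xi)v-(v,\xi)u\bigr).
\label{sv}
\end{equation}

\subsection{Connection with particles on a line}
Let $n=N+1$, and let $\mu_1,\dots,\mu_n$ be such that $\sum\mu_ip_i^2$ is
nondegenerate on $\sum p_i=0$. In particular at most one $\mu_i$
vanishes. With $\p_i=\p/\p q_i$, the operator
$-\frac12\hbar^2\sum\mu_i\p_i^2+V$, acting on functions of the
differences $q_i-q_j$, is of the form (\ref{ham}). The $\mu_i$ are the
inverse masses. Suppose that
\begin{equation}
C=\tfrac13\sum\mu_i^2p_i^3 .
\label{simp}
\end{equation}

The velocities $v_i=\mu_ip_i$ fill a hyperplane complementary to
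$(1,\dots,1)$. Extend $A$ to a linear function $\sum A_iv_i$ of all $v$
by requiring $\sum A_i=2V$. Since $\sum\p_iV=0$, equation (\ref{lin})
then holds for all $v$, and it reads
\[
\p_iA_i=\p_iV,\qquad \p_iA_j+\p_jA_i=0\quad(i\ne j).
\]
As in \cite{B} this gives $\p_j\p_kA_i=0$ for distinct $i,j,k$. Thus
$\p_jA_i=\p_ju_{ij}$, where $u_{ij}=u_{ji}$ depends only on $q_i-q_j$.
Since $n\ge3$, the integration constants can be chosen so that
\[
A_i=\sum_{j\ne i}u_{ij},\qquad V=\sum_{i<j}u_{ij}.
\]
Equation (\ref{non}) becomes
\begin{equation}
\sum_i\bigl(\mu_iA_i\p_iA_i-\kappa\mu_i^2\p_i^3A_i\bigr)=0,
\label{E}
\end{equation}
or, with $u_{ij}'=\p_iu_{ij}$,
\begin{equation}
\sum_{i<j}(\mu_i-\mu_j)\bigl[u_{ij}u_{ij}'-\kappa(\mu_i+\mu_j)u_{ij}'''\bigr]
+\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\mu_i\p_i(u_{ij}u_{ik})=0 .
\label{E2}
\end{equation}
For $n=3$ this is the functional equation of \cite{H}, with
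$\mu_i=-\Delta_{jk}$ in the notation used there.

\subsection{The list of potentials}

\subsubsection*{Case 1: Calogero--Moser potentials.}
All $\mu_i$ are nonzero, $a\ne0$, and
\begin{equation}
V=\sum_{i<j}\frac{a}{\mu_i\mu_j}\,\wp(q_i-q_j),\qquad
a=\hbar^2\mu_i\mu_j(\mu_i+\mu_j)\ \mbox{ whenever }\mu_i\ne\mu_j.
\label{CM}
\end{equation}
The first sum in (\ref{E2}) vanishes because $\wp'''=12\wp\wp'$. The
second vanishes by the addition theorem
\begin{equation}
\p_1(\wp_{12}\wp_{13})+\p_2(\wp_{12}\wp_{23})+\p_3(\wp_{13}\wp_{23})=0,
\qquad \wp_{ij}=\wp(q_i-q_j).
\label{add}
\end{equation}
The condition on $a$ forces any three distinct $\mu_i$ to have sum zero.
So there is one value with $a$ free, or two arbitrary values, or three
values with sum zero. For $n=3$ these are the three families of \cite{H}.

\subsubsection*{Case 2: Toda chains.}
All $\mu_i$ are equal and
\begin{equation}
V=\sum_{i=1}^nc_ie^{\lambda(q_i-q_{i+1})},\qquad q_{n+1}=q_1,\quad
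\lambda c_1\cdots c_{n-1}\ne0 .
\label{toda}
\end{equation}
Every term of (\ref{E2}) vanishes.

\subsubsection*{Case 3: Holt potentials.}
Here $N=2$, the coordinates $x,y$ are orthonormal, $(b,c)\ne(0,0)$, and
\begin{align}
V&=x^{-2/3}\bigl[c(\tfrac34x^2+y^2)+by+d\bigr]-\frac{5\hbar^2}{72x^2},
\label{holt}\\
I&=p_x^2p_y+\tfrac23p_y^3+3x^{1/3}(2cy+b)p_x+(2V-\tfrac92cx^{4/3})p_y .
\nonumber
\end{align}
These potentials are known \cite{Ho,H84,PW}.

\subsubsection*{Case 4: Null potentials.}
Here $N=2$, the kinetic energy is $p_xp_y$, $g_2=0$, $c\ne0$, and
\begin{equation}
V=c\,\chi^2,\qquad \chi=y\,\wp(x)+\Lambda(x),\qquad\Lambda''=6\wp\Lambda ,
\label{null}
\end{equation}
with $I=\frac13p_y^3-\frac c3(\chi_yp_x-\chi_xp_y)$. We have not seen the
elliptic members of this family in the literature.

\subsection{Completeness of the list}
Some irreducibility must be assumed, since any potential in additional
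variables can be added to a solution. We call $V$ {\it reducible} if
there is a subspace $0\ne S\ne\CC^N$ such that
\begin{equation}
(\p_u\p_v)^kV=0\qquad\mbox{for all }u\in S,\ v\in S^\perp
\label{red}
\end{equation}
holds with $k=1$. Equivalently, all Hessians $V''(x)$ preserve $S$. For
real $S$ this means separation into two groups of Cartesian variables. We
call $V$ {\it strongly irreducible} if (\ref{red}) holds for no $S$ and
no $k$.

For example, a finite sum of non-polynomial functions
$g_\alpha((\alpha,x))$ in distinct directions $\alpha$, plus any
polynomial, is strongly irreducible unless all $\alpha$ lie in some
$S\cup S^\perp$. The same holds for a meromorphic function, with the
normals of its polar set in place of the $\alpha$.

The following statements hold up to affine changes of coordinates and an
additive constant in $V$.

\begin{theorem}
Let $N=2$ and let $V$ be irreducible. Then $\cal H$ has a third order
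invariant with constant leading coefficients if and only if it belongs to
one of Cases 1--4.
\end{theorem}

\begin{theorem}
Let $N\ge2$ and let $V$ be strongly irreducible. Then $\cal H$ has a
third order invariant with constant leading coefficients if and only if
it belongs to Case 1 or Case 2.
\end{theorem}

The invariants were given above, so only necessity remains to be proved.

\section{The three term equation}
Put $x_1=q_2-q_3$, $\phi_1(x_1)=u_{23}'$, and cyclically. Applying
$\p_1\p_2\p_3$ to (\ref{E2}) removes the two-body terms and all other
particles:
\begin{equation}
\mu_1\p_1^2(\phi_2\phi_3)+\mu_2\p_2^2(\phi_3\phi_1)
+\mu_3\p_3^2(\phi_1\phi_2)=0.
\label{T}
\end{equation}
For nonzero $\mu_i$ this says that the determinant studied in
\cite{BP,BB} is a sum of three functions of one variable. There it was
required to vanish.

\begin{lemma}\label{L1}
Let $\mu_1\mu_2\mu_3\ne0$, and let the $\phi_i$ solve (\ref{T}), at least
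two of them not being affine. Then either
\begin{itemize}
\item[(a)] $\phi_i=c\mu_i\wp'(x_i+\delta_i)$ with $c\ne0$ and
$\delta_1+\delta_2+\delta_3=0$, or
\item[(b)] $\phi_i=s_i(x_i)e^{\lambda x_i}+r_i(x_i)$, where $\lambda\ne0$,
the $s_i,r_i$ are polynomials, and at least two $s_i$ are nonzero.
\end{itemize}
\end{lemma}

For the proof we divide $\phi_i$ by $\mu_i$, which makes all $\mu_i$
equal to 1, and write $x,y,z$ for $x_1,x_2,x_3$. On $x+y+z=0$ we have the
symmetric equation
\begin{multline}
(\phi_2+\phi_3)\phi_1''-2(\phi_2'+\phi_3')\phi_1'+(\phi_2''+\phi_3'')\phi_1\\
+\bigl(\phi_2''\phi_3-2\phi_2'\phi_3'+\phi_2\phi_3''\bigr)=0 .
\label{B}
\end{multline}
An {\it exponential polynomial} is a finite sum
$\sum s_\lambda(x)e^{\lambda x}$ with polynomials $s_\lambda\neq0$, and
the $\lambda$ are its frequencies.

\subsection{A first order differential equation}\label{first}
We show first that {\it if $\phi_1$ is not an exponential polynomial,
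then $\phi_2$ and $\phi_2'$ are algebraically dependent}.

Take the base point at $q=0$ and put $t=q_3$, $F(t)=\phi_1(-t)$,
$\psi=\phi_2$. Apply $\p_2^a\p_1^b$ to (\ref{T}), where $b\le1$, and set
$q_1=q_2=0$. This expresses $(F^{(a)}\psi^{(b)})''$ as a combination,
with constant coefficients, of $F,\dots,F^{(a+2)}$ and
$\psi,\dots,\psi'''$. Let $L_m$ be the span of $F,\dots,F^{(m-1)}$, which
has dimension $m$ by assumption. Two integrations give
\[
\psi L_m+\psi'L_m\subset L_m+E\qquad\mbox{for all }m.
\]
Here $E$ is spanned by $1,t,\psi,\psi'$ and the first and second
primitives of $F$ and $\psi$, so $\dim E\le8$.

We now count leading monomials, a device familiar from isoperimetry in
algebras \cite{Gr}. Suppose that $\psi,\psi'$ are algebraically
independent. The $\CC[\psi,\psi']$-module generated by $L_m$ is finitely
generated and torsion free, so it embeds in a free module with basis
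$e_k$. For a fixed monomial order, the leading monomials
$\psi^a\psi'^be_k$ of the elements of $L_m$ form a set $M$ of size $m$.
Those of $L_m+\psi L_m$ include $M\cup\psi M$, so
$|\psi M\setminus M|\le8$. Hence $M$ meets at most 8 rows ($b,k$ fixed).
Likewise it meets at most 8 columns ($a,k$ fixed). This gives $m\le64$
for all $m$, which is absurd.

We shall use two classical facts about a solution of a polynomial
equation $P(\phi,\phi')=0$ \cite[Ch.~XIII]{I}. If nonconstant, it inverts
an abelian integral, and so it continues along every segment with only
algebraic singularities, which lie over a countable set. If it is entire,
it is an exponential polynomial. Indeed, by the theorem of Briot and
Bouquet a meromorphic solution is rational, rational in $e^{\lambda x}$,
or elliptic.

\subsection{Solutions with singularities}
Suppose that $\phi_1$ and $\phi_2$ are not exponential polynomials. Then
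the preceding facts apply to all three functions, and $\phi_1,\phi_2$ are
not entire. Fix a generic $y$ and move $x$ radially to a singular point
on the circle of convergence of $\phi_1$. The function $\phi_3(-x-y)$
stays holomorphic. By a translation we place the singularity at $x=0$.

Among the negative or fractional exponents in the Puiseux series of
$\phi_1$, let $\nu$ be the lowest in its class modulo $\mathbb Z$. The
coefficient of $x^{\nu-2}$ in (\ref{B}) gives
\begin{equation}
\phi_3(-y)=-\phi_2(y).
\label{refl}
\end{equation}
The coefficient of $x^{\nu-1}$ then gives $\nu(\nu+3)\phi_2'=0$. So the
singularity is an unbranched triple pole.

Next substitute $\phi_3(z)=-\phi_2(x+y)$, and move $y$ radially to a
singular point of $\phi_2$. We keep $x\ne0$ small and directed backwards
along this radius, so that $x+y$ stays in the disc of convergence. Place
the new singularity at $y=0$. The same argument shows that it is a triple
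pole and that $\phi_3(-x)=-\phi_1(x)$. By (\ref{refl}) $\phi_3$ also has
a pole at 0, and a third application gives $\phi_1(-y)=-\phi_2(y)$.
Therefore all three functions equal one odd function, which we may scale
to
\[
\phi=-2x^{-3}+c_{-1}x^{-1}+c_1x+c_3x^3+\dots
\]

Put $y=t-x/2$ and $z=-t-x/2$. A term $x^\nu$ of $\phi_1$ contributes
\[
-x^{\nu-1}\Bigl[\nu(\nu+3)\phi'(t)+\tfrac{(\nu+3)(\nu+8)}{24}x^2\phi'''(t)
+\tfrac{\nu^2+19\nu+80}{1920}x^4\phi^{(5)}(t)+\dots\Bigr]
\]
to the first line of (\ref{B}), and the second line is
$-(\phi^2)''(t)+O(x^2)$. Order $x^{-2}$ gives $c_{-1}=0$, and order $x^0$
gives
\[
\tfrac1{30}\phi^{(5)}-(\phi^2)''-4c_1\phi'=0 .
\]
At order $t^{m-5}$ the highest coefficient present is $c_m$, with the
factor $\frac1{30}(m-3)(m-4)[m(m-1)(m-2)+120]$. This is nonzero for
$m\ge5$, so $c_1$ and $c_3$ determine $\phi$. By (\ref{add}) the function
$\wp'$ solves (\ref{B}), and it has these coefficients when $g_2=10c_1$,
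$g_3=7c_3$. Hence $\phi=\wp'$, and continuing back we obtain (a).

\subsection{Exponential and polynomial solutions}
We may now assume that $\phi_2$ and $\phi_3$ are exponential polynomials.
We compare extreme frequencies, as is done in \cite{KT,O}.

{\it If $\lambda\ne0$ is a frequency of $\phi_3$, then $-\lambda$ is not
a frequency of $\phi_2$.} Otherwise both would have the frequency
$\lambda$ as functions of $q_1$. Order $\CC$ lexicographically, reversing
the order if necessary so that $\lambda>0$. The product of the two
highest terms would then be uncancelled in (\ref{T}).

Consequently, if $\phi_3$ contains $s(z)e^{\lambda z}$ with
$\lambda\ne0$, the terms of frequency $\lambda$ in $q_1$ show that
$\p_2^2(\phi_1s(z)e^{\lambda z})$ is an exponential polynomial in $q_2$.
The highest power of $q_1$ then shows that $\phi_1$ is an exponential
polynomial. The same applies with 2 and 3 exchanged. Thus either two of
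the functions are polynomials, or all three are exponential polynomials
and at least two have nonzero frequencies.

In the second case let $\lambda_1,\lambda_2$ be nonzero frequencies of
$\phi_1,\phi_2$. If $\lambda_1\ne\lambda_2$, then
$e^{\lambda_1x+\lambda_2y}$ occurs in $\p_3^2(\phi_1\phi_2)$. It can be
cancelled only if $-\lambda_1$ or $-\lambda_2$ is a frequency of
$\phi_3$, which we have excluded. So all nonzero frequencies coincide,
and this is (b).

Finally suppose that $\phi_2,\phi_3$ are polynomials of maximal degree
$d$. If $\phi_1$ is also a polynomial, we number the functions so that it
has the highest degree. By assumption $d\ge2$. Write
$\phi_2=ay^d+\dots$ and $\phi_3=-b(x+y)^d+\dots$, and expand (\ref{B}) in
powers of $y$. The coefficient of $y^d$ shows that $(a-b)\phi_1''$ is a
polynomial of degree at most $d-2$. If $a=b$, the coefficient of
$y^{d-1}$ shows that $(x-x_0)\phi_1''+4\phi_1'$ is a polynomial of degree
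at most $d-1$, for some $x_0$. In either case $\phi_1$ is
$k(x-x_0)^{-3}$ plus a polynomial of degree at most $d$, and $k=0$ unless
$a=b$.

It follows that at least two of the coefficients $a_i$ of $x_i^d$ in
$\phi_i$ are nonzero. The part of (\ref{B}) of highest degree is
\[
\sum_{j<k}a_ja_k(x_jx_k)^{d-2}\bigl[(d-1)(x_j^2+x_k^2)-2dx_jx_k\bigr]=0 .
\]
At $x_1=0$ this gives $a_2a_3=0$ if $d\ge3$, and
$6a_2a_3+a_1a_2+a_1a_3=0$ if $d=2$. Together with the cyclic permutations
we get $a_ja_k=0$ for all pairs. This contradiction proves
Lemma~\ref{L1}.

\section{Particles with arbitrary masses}
\begin{proposition}\label{P1}
If $C$ is given by (\ref{simp}) and $V$ is irreducible, then $V$ belongs
to Case 1 or Case 2.
\end{proposition}

\subsection{The interaction graph}
The Hessian maps $p$ to the vector with components
$\sum_i\mu_ip_i\p_i\p_kV$. Let $K$ be a set of indices with $2\le|K|<n$,
and suppose that for each $k\notin K$ the function $\mu_iu_{ik}''$ is the
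same for all $i\in K$. Then the Hessian preserves the momenta supported
in $K$. Since $V$ is irreducible, there is no such $K$.

Join $i$ and $j$ by an edge if $u_{ij}'''\ne0$. There is at least one
edge, because a quadratic potential is reducible. If $23$ is an edge
while $12$ and $13$ are not, then $\p_1$ applied to (\ref{T}) gives
$\mu_2u_{12}''=\mu_3u_{13}''$. A component containing an edge but not all
the vertices would therefore be a set $K$ as above. Hence the graph is
connected.

Next, all $\mu_i$ are nonzero. Suppose that $\mu_3=0$ and take any other
index, say 2. Since $K=\{2,3\}$ is excluded, we may assume that
$\phi_3=u_{12}'$ is nonzero at the base point. The computation of
Section~\ref{first} with $b=0$ now has no product term. It says that
$F^{(a+2)}$, plus lower derivatives of $F$, lies in the span of
$\psi,\psi',\psi''$. Elimination between $a=0,1,2,3$ shows that $F$ is an
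exponential polynomial. So every $f_i=u_{i3}$ is one.

With $t=-q_3$, equation (\ref{E}) says that
\[
\sum_{i\ne3}\mu_i(f_if_i')(q_i+t)
\]
is a combination of $1$ and the $f_i,f_i',f_i'''$, with coefficients
independent of $t$. If there were an extreme frequency $\lambda\ne0$, the
terms of frequency $2\lambda$ could not cancel, because the $q_i$ are
independent. Thus the $f_i$ are polynomials, say $f_i(t)=a_it^d+\dots$
with some $a_i\ne0$. If $d>2$, the coefficient of $t^{2d-2}$ gives
$\sum\mu_ia_i^2q_i={\rm const}$, which is false. So $d\le2$ and the
vertex 3 is isolated, contrary to connectedness.

Lemma~\ref{L1} now applies to every triple that contains two edges.

\subsection{Weierstrass potentials}
Suppose that one triple is of type (a). Any triple containing one of its
edges and a further edge is then also of type (a). By connectedness this
spreads to all triples. A function $c\wp'(x+\delta)$ determines $c$,
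$\wp$, and $\delta$ modulo periods. After translating the $q_i$ we
therefore have
\[
u_{ij}=\frac a{\mu_i\mu_j}\wp(q_i-q_j)+c_{ij}.
\]
By (\ref{add}), the only fifth order pole of (\ref{E2}) on $q_i=q_j$
comes from the first sum. Its vanishing is the condition in (\ref{CM}).

\subsection{Exponential potentials}
Otherwise all triples with two edges are of type (b). The pairs with
non-polynomial $u_{ij}$ then already form a connected graph, with a
common $\pm\lambda$. Draw an arrow $i\to j$ if $u_{ij}$ contains
$e^{\lambda(q_i-q_j)}$. By (b), of two arrows at a vertex one enters and
one leaves. So the arrows form a path or a cycle, and after renumbering
the non-polynomial terms are $s_i(q_i-q_{i+1})e^{\theta_i}$ with
$\theta_i=\lambda(q_i-q_{i+1})$.

Since $n\ge3$, the exponents $0$, $\theta_i$, $2\theta_i$ and
$\theta_{i-1}+\theta_i$ are all different. In (\ref{E2}) the exponent
$2\theta_i$ gives $\mu_i=\mu_{i+1}$. The exponent $\theta_{i-1}+\theta_i$
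gives $\p_i(s_{i-1}s_i)=0$, so the polynomials $s_i$ are constants.

Let $Q_i$ be the polynomial part of $A_i$. The exponent $\theta_i$ gives
\[
\lambda(Q_i-Q_{i+1})+\p_iQ_i+\p_{i+1}Q_{i+1}=0,\qquad i<n .
\]
Hence all $Q_i$ have the same part $Q$ of highest degree. From
$\p_iQ_j+\p_jQ_i=0$ we get $(\p_i+\p_j)Q=0$ for all $i\ne j$, so $Q$ is
constant. Therefore $V=\frac12\sum A_i$ is (\ref{toda}) plus a constant.
This proves Proposition~\ref{P1}.

\section{Two dimensional potentials}
For $N=2$, (\ref{sv}) is the single equation $R(\p)V=0$ with
$R(\xi)=C_\xi(\xi^\perp)$. In orthonormal coordinates, if
$C=\sum c_kp_x^kp_y^{3-k}$, then
\[
R=c_1\xi_x^3+(3c_0-2c_2)\xi_x^2\xi_y+(3c_3-2c_1)\xi_x\xi_y^2+c_2\xi_y^3 .
\]
So $R$ determines $C$, and it is enough to consider one $C$ for each
configuration of the roots of $R$.

We shall need the following lemma both here and in Section 6.

\begin{lemma}\label{L2}
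Let $\tau$ be a constant and $h=h(y)$. Let $F$ and $g$ depend on other
variables, with $g$ nonconstant. Suppose that
\[
\Omega=(F+yg+2h)(g+h')-2\kappa\tau h'''
\]
is a polynomial of degree at most 2 in $y$. Then it has no $y^2$ term.
Moreover either $h$ is affine, or $\hbar^2\tau\ne0$ and, after a shift of
$y$,
\[
h=\hbar^2\tau y^{-2}+h_0,\qquad F=-2h_0,\qquad\Omega=yg^2 .
\]
\end{lemma}

To see this, differentiate in a direction in which $g$ varies. This shows
that $(y-y_0)h'+2h$ is a polynomial of degree at most 2. After a shift,
$h=ky^{-2}+h_2y^2+h_1y+h_0$. The $y^3$ term of $\Omega$ gives $h_2=0$,
and then there is no $y^2$ term. If $k\ne0$, the terms $y^{-5}$, $y^{-3}$
and $y^{-2}$ give $k=12\kappa\tau$, $F=-2h_0$ and $h_1=0$.

\subsection{Three distinct roots}
Scale the roots so that $\alpha_1+\alpha_2+\alpha_3=0$, and put
$q_j-q_k=(\alpha_i,x)$ and $\mu_i=-(\alpha_j,\alpha_k)$ cyclically. The
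cubic (\ref{simp}) gives the same three roots, so it is proportional to
$C$. By Proposition~\ref{P1} we are in Case 1 or 2.

\subsection{A double root}
We show that $V$ is reducible. Choose linear coordinates in which
$R\propto\xi_x\xi_y^2$, and write the kinetic energy as
$\frac12(\rho p_x^2+2\sigma p_xp_y+\tau p_y^2)$. Then
\[
C=\tfrac13\rho^2p_x^3-\sigma^2p_xp_y^2-\tfrac23\sigma\tau p_y^3,\qquad
V=U+h(y),\quad U=f(x)+yg(x).
\]
With $G'=g$, equation (\ref{lin}) is solved by
\[
A=(\rho U-\sigma G)p_x-(\sigma U+2\sigma h+\tau G)p_y .
\]
This is the general solution. Indeed, the momenta can be added by
changing the constant in $G$ and moving a constant from $h$ to $f$, and
the angular momentum by moving a multiple of $y$ from $h$ to $yg$.
Equation (\ref{non}) is
\begin{equation}
(\rho U-\sigma G)U_x-(\sigma U+2\sigma h+\tau G)(g+h')
=\kappa(\rho^2U_{xxx}-2\sigma\tau h''').
\label{D}
\end{equation}

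Let $g$ be constant. Then $V$ is reducible unless $\sigma f''h''\ne0$. In
that case $\p_x\p_y$ applied to (\ref{D}) gives
$\rho gf''=(\sigma f'+\tau g)h''$. So $h''$ is a nonzero constant, and
the $y^3$ term of $\sigma hh'$ cannot be cancelled.

Let $g'\ne0$ and $\sigma\ne0$, and scale to $\sigma=1$. Lemma~\ref{L2}
applies with $F=f+\tau G$. The $y^2$ term of (\ref{D}) gives
$\rho gg'=0$, so $\rho=0$ and $\p_y$ is a null vector. If $h$ is affine,
then $V_{yy}=0$ and $V$ is reducible. Otherwise $f'=-\tau g\ne0$, whereas
the $y^0$ term gives $Gf'=0$.

Let $g'\ne0$ and $\sigma=0$, and scale to $\rho=\tau=1$. By (\ref{D}),
$h'=k_2y^2+k_1y+k_0$ and $gg'=k_2G$. Thus $k_2\ne0$, and a shift of $y$
removes $k_1$. The other two equations are
\[
(fg)'=\kappa g''',\qquad(\tfrac12f^2-\kappa f'')'=G(g+k_0).
\]
From $gg'=k_2G$ we get $g'^2=\frac23k_2(g-cg^{-2})$ for some constant
$c$. Therefore $f=(\kappa g''+{\rm const})/g$ and $f''$ are polynomials
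in $1/g$. But the last equation says that $\frac12f^2-\kappa f''$ is a
cubic polynomial in $g$, a contradiction.

\subsection{A triple root that is not null}
In suitable orthonormal coordinates $C=p_x^2p_y+\frac23p_y^3$. For
$A=ap_x+\tilde ap_y$, equation (\ref{lin}) reads $a_x=V_y$,
$a_y+\tilde a_x=2V_x$, $\tilde a_y=2V_y$. Hence
\[
V=L'y^2+G'y+f,\qquad a=2Ly+G,\qquad\tilde a=2V-2K,
\]
where $K,G,f$ depend on $x$ and $L=K'$. The powers of $y$ in (\ref{non})
give
\begin{align}
LL''+2L'^2&=0,\label{h3}\\
2LG''+6L'G'+L''G&=0,\label{h2}\\
2Lf'+4L'(f-K)+GG''+2G'^2&=6\kappa L''',\label{h1}\\
Gf'+2G'(f-K)&=3\kappa G'''.\label{h0}
\end{align}
A common constant may be added to $f$ and $K$.

If $L'\ne0$, then (\ref{h3}) gives $L=3cx^{1/3}$ and $K=\frac94cx^{4/3}$
after a translation. By (\ref{h2}), $G$ is a combination of $x^{1/3}$ and
$x^{-1/3}$, and a shift of $y$ leaves $G=ex^{-1/3}$. From (\ref{h1}),
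\[
f=\tfrac34cx^{4/3}+dx^{-2/3}+\Bigl(\frac{e^2}{12c}-\frac{5\kappa}6\Bigr)x^{-2}.
\]
The constant term of (\ref{h0}) is $2ce$, so $e=0$. This is Case 3.

If $L$ is a nonzero constant, (\ref{h2}) and (\ref{h1}) make $V$ affine.
If $L=0$, irreducibility requires $G'\ne0$. Then (\ref{h1}) gives
$G=3bx^{1/3}$ after a translation, and (\ref{h0}) with $K=0$ gives
$f=dx^{-2/3}-\frac56\kappa x^{-2}$. This is Case 3 with $c=0$.

\subsection{A null triple root}
Now the kinetic energy is $p_xp_y$ and $C=\frac13p_y^3$. Equation
(\ref{lin}) gives
\[
A=\psi_yp_x-\psi_xp_y,\qquad\psi=a(x)y+b(x),\qquad V_y=-\psi_{xx}.
\]
Irreducibility requires $V_{yy}=-a''\ne0$. Since $V_{yyy}=0$, equation
(\ref{non}) says that $V$ is a function of $\psi$, and this function must
be quadratic. Adding constants to $\psi$ and $V$ we get $V=-k\psi^2$ with
$k\ne0$. Then $a''=2ka^2$ and $b''=2kab$. So $a=3\wp/k$ with $g_2=0$,
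after a translation, and this is Case 4. Theorem 1 is proved.

\section{Higher dimensional potentials}
Cases 3 and 4 are polynomial in $y$ and hence not strongly irreducible,
so Theorem 2 holds for $N=2$. Let now $N\ge3$ and let $V$ be strongly
irreducible. We show that $C$ has the form (\ref{simp}).

\subsection{Characteristic directions}
Consider the common nonzero roots of all homogeneous polynomials $R$ with
$R(\p)V=0$, and let $Z$ contain one vector from each line of such roots.
If $Z\subset S\cup S^\perp$, the Nullstellensatz gives (\ref{red}).
Therefore $Z$ spans $\CC^N$, and it is connected in the sense that it
does not split into two mutually orthogonal nonempty parts.

By (\ref{sv}), for $\alpha\in Z$ the form $C_\alpha$ vanishes on
$\alpha^\perp$. This is the quasi-invariance condition of \cite{CV} with
multiplicity one. Thus $C_\alpha(p)=(\alpha,p)(\ell_\alpha,p)$ for some
vector $\ell_\alpha$. The symmetry of the second derivatives of $C$ gives
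\[
(\alpha,\beta)\ell_\alpha+(\ell_\alpha,\beta)\alpha
=(\alpha,\beta)\ell_\beta+(\ell_\beta,\alpha)\beta .
\]
Let $\alpha\ne\beta$. If $(\alpha,\beta)=0$, then
$(\ell_\alpha,\beta)=0$. Otherwise the lines $\ell_\alpha+\CC\alpha$ and
$\ell_\beta+\CC\beta$ meet at
\[
P_{\alpha\beta}=\ell_\alpha+t_{\alpha\beta}\alpha=P_{\beta\alpha},\qquad
t_{\alpha\beta}=(\ell_\alpha,\beta)/(\alpha,\beta).
\]

If $\alpha,\beta,\gamma$ are distinct and neither $\beta$ nor $\gamma$ is
orthogonal to $\alpha$, then $t_{\alpha\gamma}=\pm t_{\alpha\beta}$.
There are three possibilities.
\begin{enumerate}
\item The vectors are dependent. Scale $\beta,\gamma$ so that
$\alpha+\beta+\gamma=0$. From $C_\alpha+C_\beta+C_\gamma=0$ we get
$\ell_\alpha-\ell_\beta=c\gamma$ and $\ell_\beta-\ell_\gamma=c\alpha$ for
some $c$. Hence $t_{\alpha\beta}=c=-t_{\alpha\gamma}$.
\item $(\beta,\gamma)=0$. Then $P_{\beta\alpha}$ is orthogonal to
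$\gamma$, which says that $t_{\alpha\gamma}=-t_{\alpha\beta}$.
\item The vectors are independent and $(\beta,\gamma)\ne0$. The three
lines meet pairwise and are not coplanar. So they are concurrent, and
$t_{\alpha\gamma}=t_{\alpha\beta}$.
\end{enumerate}

Each $\alpha$ therefore has well defined {\it ends}
$\ell_\alpha\pm t_{\alpha\beta}\alpha$. We call $\alpha$ an {\it edge} if
they differ and a {\it loop} if they coincide. The ends are the vertices
of a connected graph, because non-orthogonal elements of $Z$ have a
common end.

Let $P=\ell_\alpha+t\alpha$ be an end of $\alpha$ and let
$\beta\ne\alpha$. Then $(P,\beta)=0$ if $(\alpha,\beta)=0$, and otherwise
$(P,\beta)=(t+t_{\alpha\beta})(\alpha,\beta)$. Consequently:
\begin{itemize}
\item[(i)] a vertex is orthogonal to every $\beta\in Z$ of which it is
not an end;
\item[(ii)] the vertex of a loop $\alpha$ is orthogonal to every
$\beta\ne\alpha$ in $Z$.
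\end{itemize}

A loop is not orthogonal to its own vertex $P$. Otherwise $P=0$ by (ii),
and by (i) the loops at $P$ would be orthogonal to the rest of $Z$. They
would then exhaust $Z$, which gives $C=0$. By (ii) it follows that a
vertex $P_i$ carries at most one loop $\alpha_i$, and so there are at
least two vertices. We normalize $(P_i,\alpha_i)=2$ and put
$\tau_i=(\alpha_i,\alpha_i)$.

\subsection{The orthocentric simplex}
By (i), $(P_i,P_j)=(P_i,P_k)$ whenever $jk$ is an edge and $i\ne j,k$. By
such moves any pair of vertices can be brought to an edge, and any edge
to an adjacent one. Hence there are constants $c,\mu_i$ with
\[
(P_i,P_j)=c+4\mu_i\delta_{ij},
\]
and $\mu_i=0$ at a loop by (ii).

Since $Z$ spans, every momentum is a finite sum
\[
p=\tfrac12\sum p_iP_i+\sum\pi_i\alpha_i,\qquad\sum p_i=0 .
\]
Put $v_i=\frac12(P_i,p)$ and $w_i=(\alpha_i,p)$. At a vertex without a
loop $v_i=\mu_ip_i$, and at a loop $v_i=\pi_i$ and
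$w_i=p_i+\tau_i\pi_i$. A vertex without a loop can have $\mu_i=0$ only if
$P_i=0$, so there is at most one such vertex. It follows that $p$
determines all $p_i$ and $\pi_i$. Thus the $P_i$ are the vertices of a
simplex, and by (i) each is orthogonal to the opposite face.

The coordinates conjugate to $p_i,\pi_i$ are $q_i=\frac12(P_i,x)$, taken
modulo a common shift, and $y_i=(\alpha_i,x)$. We have
\begin{align*}
(p,p)&=\sum\mu_ip_i^2+\sum_{\rm loops}(2p_i\pi_i+\tau_i\pi_i^2),\\
C&=\tfrac13\sum\mu_i^2p_i^3
+\sum_{\rm loops}(p_i\pi_i^2+\tfrac23\tau_i\pi_i^3).
\end{align*}
The second formula holds because both sides have derivative $v_i^2-v_j^2$
along an edge $\frac12(P_i-P_j)$, and $2v_iw_i$ along a loop. If there
are no loops, this is (\ref{simp}).

\subsection{Absence of loops}
Extend $A=\sum A_iv_i+\sum B_iw_i$ to all velocities as in Section 2.1,
and write $A_{q_i}=A_i$, $A_{y_i}=B_i$. Equation (\ref{lin}) becomes
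\[
\p_iA_i=\p_iV,\quad\p_{y_i}A_i+\p_iB_i=2V_{y_i},\quad\p_{y_i}B_i=0,\quad
\p_zA_{z'}+\p_{z'}A_z=0,
\]
where $z,z'$ are coordinates of different vertices. As before,
$\p_zA_{z'}$ involves only the coordinates of these two vertices.

Suppose that there is a loop at vertex 1, and put $y=y_1$, $B=B_1$,
$g=\p_1B$. For $z$ at another vertex, $A_z$ is affine in $y$ with slope
$-\p_zB$. Hence $\p_z\p_yA_1=\p_zg$. Together with invariance under the
common shift this gives
\[
V_y=g+h_1'(y),\qquad A_1+\tau_1B=F+yg+2h_1(y),
\]
where $F$ and $g$ do not depend on $y$. The function $h_1$ is not a
polynomial, since $V$ is not polynomial in any direction. The same
formulas hold at every loop.

Equation (\ref{non}) is now $\sum E_i=0$. At a vertex without a loop
$E_i$ is the term in (\ref{E}), and at a loop
\[
E_i=(A_i+\tau_iB_i)V_{y_i}-2\kappa\tau_ih_i'''+B_i\p_iA_i .
\]
The term $B\p_1A_1$ is affine in $y$. For $j\ne1$, $E_j$ is at most
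quadratic in $y$, and the coefficient of $y^2$ is $\frac12\p_j\Theta_j$,
where
\[
\Theta_j=\mu_jB_{q_j}^2\quad\mbox{(no loop)},\qquad
\Theta_j=2B_{q_j}B_{y_j}+\tau_jB_{y_j}^2\quad\mbox{(loop)}.
\]
So the expression $\Omega$ of Lemma~\ref{L2} is at most quadratic in $y$.

If $g$ were constant, differentiation of $\Omega$ would show that $F$ is
constant, because $h_1'$ is not a polynomial. Then $\p_1V=-\tau_1g$ would
be constant, contrary to irreducibility. Thus Lemma~\ref{L2} applies at
every loop. After shifts of the $y_i$ it gives $\tau_i\ne0$ and
\begin{equation}
A_i+\tau_iB_i=y_i\p_iB_i+2\hbar^2\tau_iy_i^{-2},\qquad
E_i=y_i(\p_iB_i)^2+B_i\p_iA_i .
\label{pole}
\end{equation}
It also gives $\sum_{j\ne1}\p_j\Theta_j=0$.

Put $\nu_i=-1/\tau_i$ at a loop and $\nu_i=\mu_i$ elsewhere. Apart from
the poles in (\ref{pole}), all $A_i,B_i$ are polynomials in the $y$'s.
Let a bar denote the term that is free of all $y$'s. As in Section 2.1,
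$\bar A_i=\sum_ju_{ij}+{\rm const}$. At a loop $\bar B_i=\nu_i\bar A_i$
and $\bar E_i=\nu_i\bar A_i\p_i\bar A_i$. Hence the $u_{ij}$ satisfy
(\ref{T}) with $\nu_i$ in place of $\mu_i$.

Differentiating the first equation of (\ref{pole}) at another loop $j$
with respect to $y$, we get $B_{y_j}=\nu_jB_{q_j}$ on $y_j=0$. So
$\bar\Theta_j=\nu_j(\p_j\bar B)^2$ for every $j\ne1$, and
\[
\sum_{j\ne1}\nu_j\,\p_j\bigl[(u_{1j}')^2\bigr]=0 .
\]
The terms depend on different variables, so each is constant. If one were
nonzero, two would be. Then two functions $u_{1j}',u_{1l}'$ would be
square roots of nonconstant affine functions, with
$\nu_1\nu_j\nu_l\ne0$. This contradicts Lemma~\ref{L1}.

Thus $\p_j\bar B$ is constant whenever $j\neq1$ and $\nu_j\ne0$. Since
$B_{y_j}=-\p_yB_j$ does not depend on $y_j$, the derivatives $B_{y_j}$
and $B_{q_j}$ are then constant as well. But $g=-\sum_{j\ne1}B_{q_j}$ is
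not constant. So there is a vertex $m$ without a loop and with $\mu_m=0$,
and $g$ depends only on $q_1-q_m$.

Now $V_y$ and $\p_1V=y\p_1g-\tau_1g$ depend only on $y$ and $q_1-q_m$.
The gradients of these two linear functions are $\p_1+\tau_1\p_y$ and
$\p_y$. Hence (\ref{red}) holds with $k=1$ for the plane $S$ spanned by
$\p_1$ and $\p_y$. As $N\ge3$, this contradicts irreducibility.

So there are no loops, and Proposition~\ref{P1} completes the proof of
Theorem 2.

\section{Conclusions}
Hietarinta's list of purely quantum potentials is complete among the
irreducible planar potentials with a third order invariant with constant
leading coefficients. The only other irreducible solutions of his
functional equation are the Toda potentials. The non-generic leading
parts add only the Holt potentials and the null family (\ref{null}).

In any dimension, one such invariant of a strongly irreducible potential
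produces an orthocentric simplex, and with it a system of particles with
pair interactions. Classically the simplex must be regular, which is the
root system $A_N$. In quantum mechanics there may also be two different
masses, or three whose reciprocals have sum zero, and the amplitude is
then fixed by $\hbar^2$.

We have not classified the invariants of reducible potentials, nor, for
$N\ge3$, those of irreducible potentials that satisfy (\ref{red}) with
some $k>1$. The latter class includes polynomial potentials and possible
analogues of Cases 3 and 4. Proposition~\ref{P1} excludes it when the
leading part is (\ref{simp}). The corresponding problem for fourth order
invariants is also not addressed here.

\end{document}
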